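\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemme}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remarque}[proposition]{Remark}

\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\begin{document}
\title[Failure of Scattering]{Failure of Scattering for Nontrapping Geometries: a Breather for the Defocusing Cubic Klein--Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nontrapping assumption gives local energy decay and global Strichartz estimates for linear waves. We show that it does not give the decay of large solutions of defocusing equations. We construct a nontrapping $C^2$ metric $g$ on $\R^3$, Euclidean outside a ball, and a bounded compactly supported function $a\geq 0$, such that $\partial_t^2u-\Delta_gu+u+au^3=0$ has a nonzero, real, time periodic and exponentially localized solution. The same holds outside a strictly convex obstacle in every dimension $d\geq 2$.
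\end{abstract}
\maketitle

\section{Introduction}
Let $\Theta\subset\R^d$ be a smooth compact obstacle, possibly empty, and let $\Omega=\Theta^c$. Let $g$ be a $C^2$ metric on $\overline\Omega$ which is Euclidean outside a ball, and let $a\geq0$ be a bounded function. We study the real solutions of the defocusing equation
\begin{equation}\label{eq1}
\left\{\begin{aligned}
(\partial_t^2-\Delta_g+1)u+a\,u^3&=0,\\
u\mid_{\partial\Omega}&=0.
\end{aligned}\right.
\end{equation}
Every term of the conserved energy is nonnegative, and there is no nonzero stationary solution of finite energy. If every ray leaves every compact set, the linear theory is as good as in flat space. This is due to H.~Smith and C.~Sogge~\cite{SmSo00} in odd dimensions, and to N.~Burq~\cite{Bu03} and independently J.~Metcalfe~\cite{Me04} in general:

\begin{theoreme}[\cite{Bu03}]\label{th1}
Suppose that $(g,\Theta)$ is nontrapping, that $d\geq2$, and that $\Theta\neq\emptyset$ if $d=2$. Then the local energy norm of any finite energy solution of $(\partial_t^2-\Delta_g)u=0$, $u\mid_{\partial\Omega}=0$, is square integrable in time. Moreover, an $L^p_tL^q_x$ Strichartz estimate with $p>2$ and Sobolev index less than $d/2$ holds globally in time, provided it holds locally in time on $\Omega$ and globally in flat space.
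\end{theoreme}

The resolvent bound behind the first statement gives the same integrability for the linear Klein--Gordon equation. For $\Theta=\emptyset$ the local Strichartz estimates are those of H.~Smith~\cite{Sm98} and D.~Tataru~\cite{Ta01}.

A main use of such estimates is to prove that solutions of defocusing equations scatter. For small data they are enough. For large data, the classical proofs~\cite{MoSt72,Br84,GiVe85} also need a Morawetz inequality, which requires more than the absence of trapped rays. Typically the obstacle is assumed to be star-shaped and the coefficients to be repulsive. We refer to \cite{LaLa26,LaSh25,BaMu25} for recent results and discussions concerning obstacles, metrics and coefficients in front of the nonlinearity. One would like to know whether these additional assumptions only reflect the method, and whether a nontrapping geometry and a defocusing sign always force decay.

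We show that they do not, even for the simplest nontrapping geometries.

\begin{definition}\label{de1}
We say that $(g,\Theta)$ is \emph{expanding} if $\Theta$ is empty or is the closed unit ball, and $g$ is a rotation invariant $C^2$ metric, Euclidean outside a ball, of the form
\[
g=dr^2+f(r)^2g_{{\mathbb S}^{d-1}},\qquad f'>0\ \text{ on }[0,+\infty[.
\]
Here $r$ is the Riemannian distance to the origin if $\Theta=\emptyset$, and to $\Theta$ otherwise.
\end{definition}

All the centered spheres, including $\partial\Theta$, are then strictly convex. Along a unit speed geodesic we have $\ddot r=(f'/f)(1-\dot r^2)$, and a reflection increases $\dot r$. Hence an expanding geometry is nontrapping. Our main result is the following.

\begin{theoreme}\label{th2}
Suppose either that $d=3$ and $\Theta=\emptyset$, or that $d\geq2$ and $\Theta$ is the closed unit ball. Then there exist an expanding geometry $(g,\Theta)$ and a radial, bounded, compactly supported function $a\geq0$ such that \eqref{eq1} has a real radial solution $u\not\equiv0$ of class $C^{1,1}$ which is periodic in time and satisfies, for some $C,\kappa>0$,
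\[
|u|+|\partial_tu|+|\nabla u|\leq Ce^{-\kappa r}.
\]
In particular $u$ has finite energy, its local energy does not tend to $0$, and it is not asymptotic to any solution of the linear equation.
\end{theoreme}

A change of unknown gives a flat version, in which the linear operator has neither a bound state nor a resonance at $0$.

\begin{theoreme}\label{th3}
On $\R^3$ there exist radial compactly supported functions $V\in C^0$ and $0\leq a\in L^\infty$ such that $-\Delta+V\geq c(-\Delta)$ for some $c>0$, and such that $(\partial_t^2-\Delta+1+V)u+au^3=0$ has a nonzero, real, time periodic and exponentially localized solution.
\end{theoreme}

\begin{remarque}
Our metric has the regularity required in~\cite{Bu03}; we do not claim that it is $C^\infty$. The function $a$ is smooth except for a jump across one sphere, and it is not monotone. The construction uses both the mass and the freedom to choose $a$. It does not decide the case $a\equiv1$, nor the massless case.
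\end{remarque}

\begin{remarque}
Localized periodic solutions, or breathers, are exceptional, because infinitely many harmonics lie in the continuous spectrum and none of them may radiate. See I.~M.~Sigal~\cite{Si93}, A.~Soffer and M.~Weinstein~\cite{SoWe99}, and~\cite{GGSZ} for nonexistence results. Apart from integrable equations, the closest constructions we know are the following.
\begin{itemize}
\item In periodic media one can place the harmonics in spectral gaps~\cite{BCLS11,HiRe19}.
\item The breathers of D.~Scheider~\cite{Sc20} for the cubic equation in $\R^3$ decay only like $1/r$.
\item A.~I.~Komech and A.~A.~Komech~\cite{KoKo07} confine a higher harmonic between two point nonlinearities on the line.
\end{itemize}
Our solution is closest in spirit to the last example. The differences are that infinitely many harmonics have to be confined, and that neither the nonlinearity nor the linear operator is attractive.
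\end{remarque}

The proof treats the radius as the evolution variable, as is usual for breathers~\cite{BCLS11,GGSZ}. We start from a single harmonic outside a large ball and move inwards, choosing $f$ and $a$ as we go. At the end, every harmonic has to satisfy the boundary condition at $r=0$.

In section~\ref{se2} we show that $f$ and $a$ are effective controls in spite of the constraints $f'>0$ and $a\geq0$. This only gives approximate control. In section~\ref{se3} we steer the solution close to an explicit one which has a pole in complex time, and we switch off the nonlinearity when this pole is closest to the real axis. The pole then determines the phases of \emph{all} the high harmonics, up to a summable error. In section~\ref{se4} we remove this error by solving an inverse Sturm--Liouville problem, and we conclude. Theorem~\ref{th1} is not used in the proofs.

\section{Approximate control in the radial variable}\label{se2}
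Let $x=\text{const}-r$ and $\varphi=f^{(d-1)/2}$. From now on a prime on a function of $x$ denotes $d/dx$. For radial functions, \eqref{eq1} reads
\begin{equation}\label{eq2.1}
u_{xx}=\gamma(x)u_x+u_{tt}+u+a(x)u^3,\qquad \gamma=-2\varphi'/\varphi,
\end{equation}
and the condition $df/dr>0$ becomes $\gamma>0$. We work with the period $2\pi$, so that the first harmonic is exactly at the bottom of the continuous spectrum. It will be moved below the spectrum in section~\ref{se4}.

Fix $s>0$. Let ${\mathcal H}_s$ be the space of holomorphic functions on $\{|\Im t|<s\}$ of the form
\[
y(t)=\sum_{n\geq 1\text{ odd}}y_n\cos nt,\qquad y_n\in\R,
\]
with the topology of locally uniform convergence. It is stable under $y\mapsto y^3$. The index $n$ is always a positive odd integer, and $k_n=\sqrt{n^2-1}$. A \emph{state} is a pair $(y,z)\in{\mathcal H}_s^2$, which stands for the Cauchy data $(u,u_x)$.

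For fixed $\Im t$, \eqref{eq2.1} is a wave equation in the real variables $(\Re t,x)$:
\begin{equation}\label{eq2.2}
(\partial_x\mp\partial_t)(u_x\pm u_t)=\gamma u_x+u+au^3 .
\end{equation}
Picard iteration and Gronwall's lemma give the following standard fact, which we call \emph{hyperbolic stability}. Suppose that a $C^1$ solution exists on a compact union of backward characteristic triangles based on the initial line. Then a solution exists there, and is $C^1$-close to the given one, for all data close in $C^1\times C^0$ and all coefficients close in $L^1$. It depends holomorphically on any parameter on which the data and the coefficients do. In particular it is holomorphic in $t$ if the data are.

\begin{definition}\label{de2}
A state $(y,z)$ is \emph{attainable} if for all $s'<s$ and $\varepsilon>0$ there exist $A>0$, $X>0$ and step functions $\gamma,a\geq0$ on $[0,X]$ with the following property. The solution of~\eqref{eq2.1} with data $(A\cos t,0)$ at $x=0$ exists for $0\leq x\leq X$, $|\Im t|\leq s'$, and its data at $x=X$ are within $\varepsilon$ of $(y,z)$ on this strip.
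\end{definition}

The goal of this section is:

\begin{proposition}\label{prop1}
Every state $(y,z)$ with $y_1>0$ and $z_1=0$ is attainable.
\end{proposition}

We first list the operations at our disposal. Let $F_X$ be the flow of~\eqref{eq2.1} with $\gamma=a=0$. It acts on the $n$-th harmonic $(y_n,z_n)$ by the matrix
\[
\begin{pmatrix}1&X\\0&1\end{pmatrix}\quad (n=1),\qquad
\begin{pmatrix}\cos k_nX&k_n^{-1}\sin k_nX\\-k_n\sin k_nX&\cos k_nX\end{pmatrix}\quad(n\geq3).
\]
We also set
\[
Z_\Lambda(y,z)=(y,\Lambda z),\qquad N_\alpha(y,z)=(y,z+\alpha y^3).
\]

\begin{lemme}\label{le1}
The set of attainable states is closed. It is stable under multiplication by positive constants, and under $F_X$ ($X\geq0$), $Z_\Lambda$ ($\Lambda\geq1$) and $N_\alpha$ ($\alpha\geq0$).
\end{lemme}

Closedness is clear. Multiplying $u$ by $\mu>0$ amounts to replacing $(A,a)$ by $(\mu A,\mu^{-2}a)$. For $F_X$ we append an interval on which $\gamma=a=0$.

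For $Z_\Lambda$ and $N_\alpha$ we append an interval of length $\varepsilon$ on which $(\gamma,a)$ equals $(\varepsilon^{-1}\log\Lambda,0)$ and $(0,\varepsilon^{-1}\alpha)$ respectively. As long as $u$ stays within distance $1$ of its initial value, \eqref{eq2.2} bounds $u_x$ and $u_t$ independently of $\varepsilon$. Hence $u$ exists on the whole interval and varies by $O(\varepsilon)$. By Cauchy's inequality, $u_{tt}=O(1)$ on a slightly smaller strip. If $y$ is the initial value of $u$, we get $\partial_xu_x=\gamma u_x+ay^3+O(1)$. Letting $\varepsilon\to0$ proves Lemma~\ref{le1}.

The next lemma shows that a defocusing term can push the first harmonic towards $0$.

\begin{lemme}\label{le2}
For every $C$ there exists $C'$ with the following property. Let $Y=\sum c_n\cos nt\in{\mathcal H}_s$ satisfy $1=c_1\geq c_3\geq\dots\geq0$ and $\sum nc_n^3\geq C'$. Let $R\in{\mathcal H}_s$ satisfy $|R|\leq C$ on $\R$. Then $((R-Y)^3)_1<0$.
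\end{lemme}

Indeed, for each $n$ there are $(n+1)/2$ pairs of positive odd integers with $l+l'=n+1$. For each of them $c_l,c_{l'}\geq c_n$, and $\cos lt\cos l't\cos nt$ contains the term $\frac14\cos t$. All other contributions to $(Y^3)_1$ are nonnegative, so $(Y^3)_1\geq\frac18\sum nc_n^3$. The terms of $((R-Y)^3)_1$ which contain $R$ are $O(\sum c_n^2)$. Since $c_n^2\leq\varepsilon nc_n^3+(\varepsilon n)^{-2}$ for every $\varepsilon>0$, the lemma follows.

We shall use it together with
\begin{equation}\label{eq2.3}
\cos\pi k_n=-1+O(n^{-2}),\quad k_n^{-1}\sin\pi k_n=O(n^{-2}),\quad\cos\pi k_n\neq0\qquad(n\geq3).
\end{equation}
These hold because $n-k_n=(n+k_n)^{-1}\in\,]0,1/2[$.

\begin{lemme}\label{le3}
Let $G$ be the product of copies of $SL_2(\R)$ indexed by a finite set of harmonics $n\geq3$. The semigroup generated by $F_X$ ($X\geq0$) and $\Lambda^{-1/2}Z_\Lambda$ ($\Lambda\geq1$) is dense in $G$.
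\end{lemme}

This is a classical argument of control theory~\cite{JuSu72}. Let $H$ be the closure of the semigroup, and put
\[
e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
e_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
The two generators are $J=(e_+-k_n^2e_-)_n$ and $D=(e_0)_n$. The closure ${\mathbb T}$ of $\{F_X:X\geq0\}$ is a compact group contained in $H$. By the Lie product formula, the set ${\mathfrak c}$ of elements $\xi$ of the Lie algebra such that $\exp(\R_+\xi)\subset H$ is a closed convex cone. It contains $\pm J$ and $D$, and it is invariant under $\operatorname{Ad}{\mathbb T}$.

In each factor, the mean of $\operatorname{Ad}(k)D$ over $k\in{\mathbb T}$ commutes with $J$ and is orthogonal to $J$ for the trace form. Hence it vanishes. So for every neighborhood $U$ of the identity in ${\mathbb T}$,
\[
-\frac1{|U|}\int_U\operatorname{Ad}(k)D\,dk=\frac1{|U|}\int_{{\mathbb T}\setminus U}\operatorname{Ad}(k)D\,dk\in{\mathfrak c}.
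\]
Shrinking $U$ gives $-D\in{\mathfrak c}$. Thus the Lie algebra of the closed group $H\cap H^{-1}$ contains $J$ and $D$. Taking brackets, it contains $(e_+)_n$, $(k_n^2e_-)_n$ and $(k_n^2e_0)_n$, and then $(k_n^{2j}e_\pm)_n$ for all $j\geq1$. The $k_n^2$ are distinct and nonzero, so these elements generate the Lie algebra of $G$. Since $G$ is connected, $H=G$.

\medskip
We now prove Proposition~\ref{prop1}. If $(y,z)$ is attainable, then so is
\[
(0,z)=\lim_{\Lambda\to\infty}\Lambda^{-1}Z_\Lambda(y,z).
\]
Applying this to $\alpha^{-1}N_\alpha(y,z)$ with $\alpha\to\infty$, we see that $(0,y^3)$ is attainable. Applying the latter fact to $X^{-1}F_X(0,z)$ with $X\to0$, we see that $(0,z^3)$ is attainable. Starting from $(\cos t,0)$, we therefore attain $(0,Y)$, where $M$ is any large power of $3$ and $Y=\sum c_n\cos nt$ is the multiple of $\cos^Mt$ with $c_1=1$. The $c_n$ are ratios of binomial coefficients. They decrease with $n$, they are positive for $n\leq M$, and each of them tends to $1$ as $M\to\infty$.

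Applying $F_\pi$ and keeping the second component, we attain $(0,\widetilde Y)$ with
\[
\widetilde Y=\cos t+\sum_{n\geq3}c_n\cos(\pi k_n)\cos nt .
\]
By~\eqref{eq2.3}, $\widetilde Y+Y$ is bounded on $\R$ independently of $M$. So $(\widetilde Y^3)_1<0$ for large $M$, by Lemma~\ref{le2}. For a small fixed $X>0$, the attainable state $(y,z)=F_X(0,\widetilde Y)$ has degree $M$ and satisfies
\[
y_1>0,\qquad z_1>0,\qquad(y^3)_1<0,\qquad y_n\neq0\ \text{ for }n\leq M .
\]

Define $\alpha_0>0$ by $z_1+\alpha_0(y^3)_1=0$, and let $\xi_n\in\R^2$, $3\leq n\leq3M$, be the higher harmonics of $N_{\alpha_0}(y,z)$. Then $\xi_n\neq0$ for $n\leq M$. Choose $X_j\to+\infty$ such that $e^{ik_nX_j}\to1$ for $3\leq n\leq 3M$. Given $A>y_1$, define $\alpha_j\to\alpha_0$ by
\[
z_1+\alpha_j(y^3)_1=(A-y_1)/X_j .
\]
Then $F_{X_j}N_{\alpha_j}(y,z)$ converges to the state $\Xi_A$ whose first harmonic is $(A,0)$ and whose higher harmonics are the $\xi_n$. Hence $\Xi_A$ is attainable for every $A>y_1$, and the $\xi_n$ do not depend on $A$.

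Consider finally a target of degree at most $M$, with first harmonic $(A^*,0)$, $A^*>0$, and higher harmonics $\xi_n^*$. Fix $\mu$ such that $\mu A^*>y_1$. The group $SL_2(\R)$ is transitive on $\R^2\setminus\{0\}$, and $\xi^*_n=0$ for $n>M$. By Lemma~\ref{le3}, some word in the maps $F_X$ and $\Lambda^{-1/2}Z_\Lambda$ sends every $\xi_n$, $3\leq n\leq3M$, as close as we wish to $\mu\xi_n^*$. Now omit the factors $\Lambda^{-1/2}$ from this word. The higher harmonics of the result are multiplied by a common number $\lambda\geq1$, and the new word fixes any first harmonic of the form $(A,0)$. We apply it to $\Xi_{\lambda\mu A^*}$ and divide by $\lambda\mu$. This gives attainable states arbitrarily close to the target. Since $M$ is arbitrarily large and Fourier series converge in ${\mathcal H}_s$, Proposition~\ref{prop1} is proved.

\section{Stability of a pole in complex time}\label{se3}
The change of unknown $v=\varphi u$ turns~\eqref{eq2.1} into
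\begin{equation}\label{eq3.1}
v_{xx}=v_{tt}+q(x)v+b(x)v^3,\qquad q=1+\varphi''/\varphi,\quad b=a/\varphi^2 .
\end{equation}
Let ${\mathcal A}=\R\oplus\ell^1$ be the Banach algebra of real sequences, indexed by the odd $n$, which are the sum of a constant and of a summable sequence. Its invertible elements are the sequences bounded away from $0$. In this section we prove:

\begin{proposition}\label{prop2}
Let $0<\eta\leq1$ and $\varepsilon>0$. There exist an interval $[x_-,x_+]$, smooth functions $\varphi>0$ and $b\geq0$ on it with $\varphi'<0$ and with $b=0$ near $x_-$, and a solution $v=\sum v_n(x)\cos nt$ of~\eqref{eq3.1} on $\R\times[x_-,x_+]$, analytic in $t$, such that:
\begin{enumerate}
\item[(i)] the Cauchy data of $v/\varphi$ at $x_-$ are $(A\cos t,0)$ with $A>0$;
\item[(ii)] $v_n(x_+)\neq0$ for all $n$, and the sequence $h_n=v_n'(x_+)/v_n(x_+)$ satisfies $\|h+\eta\|_{\mathcal A}<\varepsilon$;
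\item[(iii)] $\varphi'(x_+)/\varphi(x_+)>h_1$, and $q=0$ near $x_+$.
\end{enumerate}
\end{proposition}

\begin{remarque}
The coefficients $v_n$ decay exponentially, and (ii) concerns their quotients. So (ii) cannot follow from an approximation on a strip narrower than the strip of holomorphy. We have to control $v$ up to its first complex singularity.
\end{remarque}

\subsection{An explicit solution}
For $K>0$ let
\[
S(\zeta)=\sum_{k\in\Z}\frac1{\sinh(\zeta-2kK)} .
\]
This function is odd, $2K$-periodic and $i\pi$-antiperiodic. Its poles are the points of $2K\Z+i\pi\Z$, and $S(\zeta)=\zeta^{-1}+O(\zeta)$ at $0$. For $0<\sigma<K$ we put
\begin{equation}\label{eq3.2}
W(\sigma,t)=\frac{S(\sigma+it)+S(\sigma-it)}2=2\sum_n\frac{\sinh n(K-\sigma)}{\sinh nK}\cos nt .
\end{equation}
The series, valid for $|\Im t|<\sigma$, comes from $1/\sinh\zeta=2\sum_ne^{-n\zeta}$ for $\Re\zeta>0$. We have $W_{tt}=-W_{\sigma\sigma}$, and the poles of $W$ are the points $t\in\pm i\sigma+2iK\Z+\pi\Z$. There is a real analytic function $\beta$ such that
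\begin{equation}\label{eq3.3}
8W^3=W_{\sigma\sigma}-6S(2\sigma)W_\sigma+\beta(\sigma)W .
\end{equation}
Indeed, near $\zeta=\sigma+it=0$ we have
\[
2W=\zeta^{-1}+S(2\sigma)+O(\zeta),\qquad W_\sigma=-\tfrac12\zeta^{-2}+O(1),\qquad W_{\sigma\sigma}=\zeta^{-3}+O(1).
\]
So the terms in $\zeta^{-3}$ and $\zeta^{-2}$ agree in~\eqref{eq3.3}, and we choose $\beta(\sigma)$ to match the residues. By evenness in $t$ and periodicity, the difference of the two sides is an elliptic function of $t$ without poles. It is $\pi$-antiperiodic, hence zero.

It follows from~\eqref{eq3.3} that $v^0(t,x)=\rho(x)W(\sigma(x),t)$ solves
\begin{equation}\label{eq3.4}
v_{xx}=v_{tt}+b_0(x)v^3,\qquad b_0=8(1+\sigma'^2)/\rho^2>0,
\end{equation}
as soon as
\begin{equation}\label{eq3.5}
\sigma''=-2\frac{\rho'}{\rho}\sigma'-6(1+\sigma'^2)S(2\sigma),\qquad\rho''=(1+\sigma'^2)\beta(\sigma)\rho .
\end{equation}
Choose $\sigma_0<K$ so close to $K$ that $S(2\sigma_0)<0$. Near $x=0$, take the analytic solution of~\eqref{eq3.5} with
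\[
\sigma(0)=\sigma_0,\qquad\sigma'(0)=0,\qquad\rho(0)=2,\qquad\rho'(0)=-2\eta .
\]
Then $\sigma''(0)>0$, $b_0(0)=2$, and $v^0_x=-\eta v^0$ at $x=0$. Equation~\eqref{eq3.4} is~\eqref{eq3.1} for
\[
\varphi=\varphi_0=\cos x-\frac\eta2\sin x .
\]
Near $x=0$, the corresponding coefficients $\gamma_0=-2\varphi_0'/\varphi_0$ and $a_0=b_0\varphi_0^2$ of~\eqref{eq2.1} are positive.

\begin{lemme}\label{le4}
Suppose that $K$ is small enough and that $x_0<0$ is close enough to $0$. Then the Cauchy data of $u^0=v^0/\varphi_0$ at $x_0$ form an attainable state in ${\mathcal H}_s^2$, with $s=\sigma(x_0)>\sigma_0$.
\end{lemme}

At $x=0$ these data are a positive multiple of $(Y,-\eta Y/2)$, where $Y=\sum c_n\cos nt$ is the multiple of $W(\sigma_0,\cdot)$ with $c_1=1$. By~\eqref{eq3.2} the $c_n$ are positive and decreasing. Moreover $c_n\geq n\sinh K/\sinh nK$, which tends to $1$ as $K\to0$. Let $(y,z)=F_{-\pi}(Y,-\eta Y/2)$. Then $y_1=1+\pi\eta/2$ and $z_1=-\eta/2$, and by~\eqref{eq2.3} the function $y+Y$ is bounded on $\R$ by an absolute constant. For small $K$, Lemma~\ref{le2} thus gives
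\[
y_1>0,\qquad z_1<0,\qquad(y^3)_1<0 .
\]
These inequalities persist when $(y,z)$ is the image under $F_{-\pi}$ of the data of $u^0$ at a nearby point $x_0$. Put $\alpha=z_1/(y^3)_1>0$. The state $(y,z-\alpha y^3)$ is attainable by Proposition~\ref{prop1}. Applying $F_\pi N_\alpha$ to it proves the lemma.

\medskip
We fix such $K$ and $x_0$, with $\sigma''>0$, $\sigma<K$, $\varphi_0>0$ and $\gamma_0>0$ on $[x_0,-x_0]$. We also fix $s'\in\,]\sigma_0,\sigma(x_0)[$. Lemma~\ref{le4} gives a sequence of controls $(\gamma_j,a_j)$, on intervals which we translate so that they end at $x_0$. The data at $x_0$ of the corresponding solutions $u^j$ converge to those of $u^0$ on $|\Im t|\leq s'$.

By hyperbolic stability we may modify each control slightly in $L^1$. So we can assume that $\gamma_j>0$ and $a_j\geq0$ are smooth, that $a_j$ vanishes near the left endpoint, and that $(\gamma_j,a_j)=(\gamma_0,a_0)$ near $x_0$. We extend the controls by $(\gamma_0,a_0)$ to $[x_0,-x_0]$. Let $\varphi_j$ solve $\gamma_j=-2\varphi_j'/\varphi_j$ with $\varphi_j=\varphi_0$ for $x\geq x_0$. Then $v^j=\varphi_ju^j$ solves~\eqref{eq3.4} for $x\geq x_0$. For real $t$ and large $j$ it exists up to $x=-x_0$, and it converges there to $v^0$ in $C^1$.

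Since $\varphi_0'(0)/\varphi_0(0)=-\eta/2>-\eta$, Proposition~\ref{prop2} is a consequence of the following lemma.

\begin{lemme}\label{le5}
There are real numbers $x_j\to0$ such that, for large $j$, no coefficient $v^j_n(x_j)$ vanishes, and $\big((v^j_n)'(x_j)/v^j_n(x_j)\big)_n\to-\eta$ in ${\mathcal A}$.
\end{lemme}

The rest of this section is the proof of Lemma~\ref{le5}. The singularity of $v^j$ need not be an exact pole, since logarithmic terms may appear, as in the Fuchsian expansions of S.~Kichenassamy and W.~Littman~\cite{KiLi93}. We show that they are of sufficiently high order. We fix a small $\delta>0$ and put
\[
w_0=\delta^{3/2},\qquad\nu=w_0/10 .
\]
The index $j$ is large depending on $\delta$. Constants in the notation $O(\delta^k)$ do not depend on $\delta$ or $j$. All other bounds may depend on $\delta$, but not on $j$.

\subsection{Away from the pole}
By the Cauchy--Kowalevski theorem, the solution of~\eqref{eq3.4} with the data of $v^j$ is holomorphic, and converges to $v^0$, for $x$ in a fixed complex neighborhood of $x_0$ and $|\Im t|\leq(\sigma_0+s')/2$. We continue it in the direction of increasing $\Re x$, with $\Im x$ and $\Im t$ fixed. By hyperbolic stability it exists and converges to $v^0$ wherever the backward triangles avoid the poles of $v^0$. It is holomorphic in $(t,x)$, because it depends holomorphically on $t$ and on the starting point near $x_0$, and uniqueness holds along each horizontal line. We use this in two regions.

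(a) For $x_0\leq\Re x\leq2\delta$ and $|\Im x|\leq2\delta$ we have $\Re\sigma(x)\geq\sigma_0-O(\delta^2)$. Hence $v^j\to v^0$ on
\[
\{x\in{\mathbb C},\ |x|\leq2\delta,\quad|\Im t|\leq\sigma_0-w_0/2\}.
\]

(b) For real $x$ with $|x|\leq\nu$, we have $(v^j,v^j_x)\to(v^0,v^0_x)$ uniformly on a neighborhood of
\[
{\mathcal D}=\{|\Im t|\leq\sigma_0-\nu\}\cup\{\operatorname{dist}(\Re t,\pi\Z)\geq3\nu,\ |\Im t|\leq\sigma_0+\nu'\},
\]
provided $\nu'>0$ is small. For the first set this follows from $\sigma(x)\geq\sigma_0$. For the second set, $v^0$ has no pole in $|\Im t|\leq\sigma_0+2\nu'$ as long as $x\leq-\nu$. Between $x=-\nu$ and $x=\nu$, the triangles do not meet the lines $\Re t\in\pi\Z$, which carry all the poles.

\subsection{Near the pole}
Put $t=i\tau$ and $w=1/v$. Equation~\eqref{eq3.4} becomes
\[
w(w_{\tau\tau}+w_{xx})=2(w_\tau^2+w_x^2)-b_0 .
\]
We take $(w,x)$ as independent variables and write
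\[
\tau=T(w,x),\qquad P=T_w,\qquad Q=T_x,\qquad E=\frac{1+Q^2}{P^2}-\frac{b_0}2 .
\]
Then $w_\tau=1/P$, $w_x=-Q/P$ and $w_{\tau\tau}+w_{xx}=\frac12E_w-\partial_x(Q/P)$. We obtain the system
\begin{equation}\label{eq3.6}
E_w=\frac{4E}w+2\,\partial_x\Big(\frac QP\Big),\qquad Q_w=\partial_xP,\qquad P=-\Big(\frac{1+Q^2}{E+b_0/2}\Big)^{1/2}.
\end{equation}

For $v^0$, the function
\[
T^0(w,x)=\sigma(x)-\tfrac12\rho(x)w+O(w^2)
\]
is holomorphic near $(0,0)$. We have $E^0=O(w)$ and $Q^0=\sigma'(x)+O(w)$. For $|x|\leq2\delta$ we have $T^0(w_0,x)=\sigma_0-w_0+O(\delta^2)$, so the surface $w=w_0$ lies in region (a). By the implicit function theorem, $v^j$ defines a function $T^j$ near $\{w_0\}\times\{|x|\leq3\delta/2\}$, and $T^j\to T^0$ there. In particular the data $(E^j,Q^j)(w_0,\cdot)$ are $O(\delta)$.

We continue $T^j$ to the sector
\[
\Sigma=\{0<|w|<2w_0,\ |\arg w|<3\pi/4\}.
\]
Let $\Gamma_w$ be the path which goes from $w_0$ to $w_0e^{i\arg w}$ along the circle, and then to $w$ along the ray. Its length $|\Gamma_w|$ is at most $4w_0$, and $|w/w'|\leq2$ for $w'\in\Gamma_w$. The Cauchy problem for~\eqref{eq3.6} is equivalent to
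\begin{equation}\label{eq3.7}
\begin{aligned}
E(w)&=\Big(\frac w{w_0}\Big)^4E(w_0)+2\int_{\Gamma_w}\Big(\frac w{w'}\Big)^4\partial_x\Big(\frac QP\Big)(w')\,dw',\\
Q(w)&=Q(w_0)+\int_{\Gamma_w}\partial_xP(w')\,dw' .
\end{aligned}
\end{equation}

We solve~\eqref{eq3.7} with a weighted norm, as in the usual proofs of the abstract Cauchy--Kowalevski theorem (see~\cite{Wa85}). Let
\[
\omega(w,x)=\delta-|x|-\delta^{-1/4}|\Gamma_w| .
\]
The open set $\{\omega>0\}\subset\Sigma\times{\mathbb C}$ contains $\Sigma\times\{|x|\leq\delta/2\}$, and its slices $x=\text{const}$ are simply connected. For $G$ holomorphic on this set, put
\[
\|G\|=\sup|G|+\sup(\delta\omega)^{1/2}|\partial_xG| .
\]
We have $|\partial_xG|\leq\|G\|\delta^{-1/2}\omega^{-1/2}$, and Cauchy's inequality gives $|\partial_x^2G|\leq C\|G\|\delta^{-1/2}\omega^{-3/2}$. Along $\Gamma_w$ the weight $\omega$ decreases with speed $\delta^{-1/4}$, so
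\[
\int_{\Gamma_w}\omega^{-1/2}|dw'|\leq2\delta^{3/4},\qquad\int_{\Gamma_w}\omega^{-3/2}|dw'|\leq2\delta^{1/4}\omega(w,x)^{-1/2}.
\]
Hence the operators $G\mapsto\int_{\Gamma_w}(w/w')^k\partial_xG\,dw'$, $k=0,4$, have norm $O(\delta^{1/4})$.

On the ball $\|E\|,\|Q\|\leq1/4$, the maps $(E,Q)\mapsto P$ and $(E,Q)\mapsto Q/P$ are bounded and Lipschitz, uniformly in $\delta$. The data terms in~\eqref{eq3.7} have norm $O(\delta)$. So for small $\delta$, \eqref{eq3.7} is a contraction on this ball. Its solution $(E^j,Q^j)$ is $O(\delta^{1/4})$ and converges to $(E^0,Q^0)$, and
\begin{equation}\label{eq3.8}
P^j=-1+O(\delta^{1/4}).
\end{equation}
By uniqueness of holomorphic solutions near $w=w_0$, integrating $P^j$ in $w$ gives the desired continuation of $T^j$.

We claim that $\partial_w^kE^j$ and $\partial_w^kQ^j$ are bounded for $k\leq3$, after an arbitrarily small reduction of the angle and radius of the sector and of the disc $|x|<\delta/2$. Suppose this is known up to order $k-1$, with $1\leq k\leq3$. By Cauchy's inequality in $x$, the same holds for $\partial_xP$ and for $B=2\partial_x(Q/P)$. Thus $\partial_w^kQ=\partial_w^{k-1}\partial_xP$ is bounded. Differentiating $wE_w-4E=wB$, we get
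\[
w\,\partial_w(\partial_w^kE)-(4-k)\,\partial_w^kE=k\,\partial_w^{k-1}B+w\,\partial_w^kB .
\]
On a smaller sector the right hand side is bounded, by Cauchy's inequality in $w$. Therefore $\partial_w(w^{k-4}\partial_w^kE)=O(|w|^{k-5})$. We integrate along rays from $|w|=w_0$. Since $k<4$, this shows that $\partial_w^kE$ is bounded, and the claim follows.

The limit $\sigma^j(x)=T^j(0,x)$ is therefore holomorphic near $x=0$. It converges uniformly to $\sigma$, and $(\sigma^j)'=Q^j(0,\cdot)$. It is real for real $x$, because $v^j$ is real when $\tau$ and $x$ are real. Since $\sigma'(0)=0$ and $\sigma''(0)>0$, there are real numbers $x_j\to0$ such that
\begin{equation}\label{eq3.9}
Q^j(0,x_j)=(\sigma^j)'(x_j)=0 .
\end{equation}

\subsection{The Fourier coefficients}
We now fix $x=x_j$ and put $s_j=\sigma^j(x_j)$, so that $s_j\to\sigma_0$. Let $\zeta=s_j-\tau=s_j+it$, and consider the half disc
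\[
{\mathcal B}=\{0<|\zeta|\leq3w_0/2,\ \Re\zeta\geq0\}.
\]
For $\zeta\in{\mathcal B}$, the equation $\zeta=s_j-T^j(w,x_j)=-\int_0^wP^j\,dw'$ has a unique solution with $|w-\zeta|\leq|\zeta|/20$, by~\eqref{eq3.8} and the contraction principle. The function $w(\zeta)$ is holomorphic, its derivatives up to order $4$ are bounded, and $w/\zeta$ is close to $1$.

Near the point where $w=w_0$ we have
\begin{equation}\label{eq3.10}
v^j=\frac1w,\qquad v^j_x=\frac{Q^j}{P^jw^2}.
\end{equation}
In the $t$ plane, ${\mathcal B}\cap{\mathcal D}$ is the half disc with a small rectangle removed, so it is connected. Hence~\eqref{eq3.10} continues the functions of region (b) to ${\mathcal B}$. Using the symmetries $t\mapsto-t$ and $t\mapsto t+\pi$, we have now described $v^j$ and $v^j_x$ on the whole strip $|\Im t|\leq s_j$, apart from the points $\pm is_j+\pi\Z$.

The function $w/\zeta$ has three bounded derivatives on ${\mathcal B}$. By~\eqref{eq3.9}, the function $Q^j/\zeta$ has two. This is where the choice of $x_j$ matters: it removes the double pole of $v^j_x$. It follows that $\zeta v^j$ and $\zeta v^j_x$ have two bounded derivatives on ${\mathcal B}$. Let $c_j$ and $\tilde c_j$ be their values at $\zeta=0$, which are real and bounded, and put
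\[
\Psi_j(t)=\frac1{\sinh(s_j+it)}+\frac1{\sinh(s_j-it)}=4\sum_ne^{-ns_j}\cos nt .
\]
Then $v^j-c_j\Psi_j$ and $v^j_x-\tilde c_j\Psi_j$ have bounded $t$-derivatives on $|\Im t|<s_j$. Parseval's formula on the lines $\Im t\to s_j$ gives
\[
\sum_nn^2\Big(|e^{ns_j}v^j_n(x_j)-4c_j|^2+|e^{ns_j}(v^j_n)'(x_j)-4\tilde c_j|^2\Big)\leq C .
\]
So the sequences $(e^{ns_j}v_n^j(x_j))_n$ and $(e^{ns_j}(v_n^j)'(x_j))_n$ stay in a compact subset of ${\mathcal A}$. For each fixed $n$ they converge to $\theta_n$ and $-\eta\theta_n$ respectively, where by~\eqref{eq3.2}
\[
\theta_n=e^{n\sigma_0}v_n^0(0)=4\,\frac{1-e^{-2n(K-\sigma_0)}}{1-e^{-2nK}} .
\]
Hence they converge in ${\mathcal A}$ to $\theta$ and $-\eta\theta$. Since $\theta$ is invertible in ${\mathcal A}$, this proves Lemma~\ref{le5} and Proposition~\ref{prop2}.

\section{From the pole to a periodic solution}\label{se4}
Beyond $x_+$ we take $b=0$, so that the harmonics decouple. We want all of them to vanish at the same point. This is a local inverse Sturm--Liouville problem, which we treat in the manner of~\cite{PoTr87}.

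\begin{lemme}\label{le6}
Let $h\in{\mathcal A}$ be small enough. There exists a real continuous function $q$ on $[0,\pi/2]$, with $q(0)=0$ and $|q|<1$, such that for every odd $n$ the solution of
\[
\psi_n''=(q-n^2)\psi_n,\qquad\psi_n(0)=1,\quad\psi_n'(0)=h_n
\]
vanishes at $\pi/2$. Moreover the $\psi_n$ are uniformly bounded, and $\psi_1>0$ on $[0,\pi/2[$.
\end{lemme}

We look for $q$ in the form
\[
q=p+\tilde p\cos4x+\sum_np_n\cos2nx,\qquad\|q\|=|p|+|\tilde p|+\sum_n|p_n| ,
\]
and we first allow small complex coefficients. Let $\phi_n$ solve the Volterra equation
\[
\phi_n(x)=\cos nx+\frac1n\int_x^{\pi/2}\sin\big(n(y-x)\big)\,q(y)\phi_n(y)\,dy .
\]
Then $\phi_n''=(q-n^2)\phi_n$, and $\phi_n(\pi/2)=0$ because $n$ is odd. Iterating, we find
\begin{align*}
\phi_n(0)&=1+\frac1{2n}\int_0^{\pi/2}q(y)\sin2ny\,dy+O(\|q\|^2n^{-2}),\\
\phi_n'(0)&=-\int_0^{\pi/2}q(y)\phi_n(y)\cos ny\,dy=-\frac\pi4p-\frac\pi8p_n-\frac{I_n}{4n}+O(\|q\|^3n^{-2}),
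\end{align*}
where
\[
I_n=\iint_{0<x<y<\pi/2}q(x)q(y)\big(\sin2n(y-x)+\sin2ny-\sin2nx\big)\,dx\,dy .
\]
The $I_n$ are sine coefficients of a function bounded by $C\|q\|^2$. By the inequalities of Bessel and Cauchy--Schwarz, $\sum|I_n|/n\leq C\|q\|^2$. In the same way $\sum|\phi_n(0)-1|\leq C\|q\|$.

The map
\[
q\longmapsto\Big(\big(\phi_n'(0)/\phi_n(0)\big)_n,\ q(0)\Big)
\]
is thus bounded from a small ball into the complexification of ${\mathcal A}\times\R$. Its coordinates are holomorphic, so it is holomorphic. It sends real $q$ to real values. Its differential at $0$ is
\[
(p,\tilde p,(p_n))\longmapsto\Big(\big(-\tfrac\pi4p-\tfrac\pi8p_n\big)_n,\ p+\tilde p+\sum_np_n\Big),
\]
which is an isomorphism. The inverse function theorem gives a small real $q$ with image $(h,0)$, and we take $\psi_n=\phi_n/\phi_n(0)$. Finally $\psi_1$ is $C^1$-close to $\cos x$ and vanishes at $\pi/2$, so it is positive on $[0,\pi/2[$. This proves Lemma~\ref{le6}.

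\medskip
We now prove Theorem~\ref{th2}. Apply Proposition~\ref{prop2} with $\eta$ and $\varepsilon$ so small that Lemma~\ref{le6} applies to $h$. Let $L=x_++\pi/2$. On $]x_+,L]$ we take $b=0$, we take for $q$ the translate of the potential of Lemma~\ref{le6}, and we put
\[
v(t,x)=\sum_nv_n(x_+)\,\psi_n(x-x_+)\cos nt .
\]
The series converges exponentially, and the Cauchy data match at $x_+$. So $q$ is continuous on $[x_-,L]$, and $v$ is a $C^{1,1}$ solution of
\begin{equation}\label{eq4.1}
v_{xx}=v_{tt}+qv+bv^3\quad\text{on }\R\times[x_-,L],\qquad v(\cdot,L)=0 .
\end{equation}
From now on $q$, $b$ and $v$ are fixed. It remains to build a geometry which produces~\eqref{eq4.1} with a mass $m>1$.

\subsection{The geometry in the interior}
Continue $\varphi$ to $[x_-,L]$ as a solution of $\varphi''=(q-1)\varphi$. On $[x_+,L]$ the function $\psi=\psi_1(\cdot-x_+)$ solves the same equation. By Proposition~\ref{prop2}(iii), the constant $\varphi'\psi-\varphi\psi'$ is positive. Hence $\varphi/\psi$ is increasing, and $\varphi>0$ on $[x_+,L[$. The value of this constant at $L$ shows that $\varphi(L)>0$ as well. Since $q<1$ on $[x_+,L]$, the function $\varphi$ is concave there. Therefore
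\[
\varphi>0\quad\text{and}\quad\varphi'<0\qquad\text{on }[x_-,L].
\]

A second solution of the same equation is
\[
\chi(x)=\varphi(L)\varphi(x)\int_x^L\varphi^{-2}.
\]
It satisfies $\chi(L)=0$, $\chi'(L)=-1$ and $\chi'<0$, and $\chi'/\chi<\varphi'/\varphi$ at $x_-$. Let $\Phi_0=\chi$ if $\Theta=\emptyset$, and $\Phi_0=\chi+\varphi$ otherwise. For $\kappa>0$ put $m^2=1+\kappa^2$, and let $\Phi$ be the solution of
\[
\Phi''=(q-m^2)\Phi
\]
with the same Cauchy data as $\Phi_0$ at $L$. By continuity, we can fix $\kappa>0$ so small that $\Phi'<0$ on $[x_-,L]$ and
\begin{equation}\label{eq4.2}
\varkappa:=\frac{\varphi'}{\varphi}(x_-)-\frac{\Phi'}{\Phi}(x_-)>\kappa .
\end{equation}

For $r=L-x\in[0,r_0]$, where $r_0=L-x_-$, we define
\[
f=\Phi^{2/(d-1)},\qquad a=b\,\Phi^2,\qquad u=v/\Phi .
\]
Then $f$ is $C^2$, it is smooth near $r_0$, and $df/dr>0$. With $g=dr^2+f^2g_{{\mathbb S}^{d-1}}$, equation~\eqref{eq4.1} becomes
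\begin{equation}\label{eq4.3}
(\partial_t^2-\Delta_g+m^2)u+au^3=0 .
\end{equation}
By Proposition~\ref{prop2}(i), at $r=r_0$ we have $u=A'\cos t$ and $\partial_ru=-\varkappa A'\cos t$ for some $A'>0$.

If $\Theta\neq\emptyset$, then $f(0)>0$ and $u$ vanishes at $r=0$, as required.

If $\Theta=\emptyset$ and $d=3$, then $f(0)=0$, $\partial_rf(0)=1$, and $\partial_r^2f/f=q-m^2$ is continuous. Hence $f^2/r^2=1+cr^2+e(r)$, where $c$ is a constant and $\partial_r^ke=o(r^{2-k})$ for $k\leq2$. In Cartesian coordinates $X$ with $|X|=r$,
\[
g=\mathrm{Id}+(f^2/r^2-1)(\mathrm{Id}-X\otimes X/r^2),
\]
so $g$ is $C^2$ at the origin. Near the origin $a=0$, and $u_n=v_n/f$ satisfies
\[
\partial_ru_n=(m^2-n^2)f^{-2}\int_0^rfv_n\,dr .
\]
Thus the $u_n$ are $C^2$ functions of $X$ with exponentially decaying norms, and~\eqref{eq4.3} holds across the origin.

\subsection{The geometry in the exterior}
Consider the convex set of smooth extensions of $f$ to $r\geq r_0$ such that $\partial_rf>0$ everywhere and $\partial_rf=1$ for large $r$. For such an extension let
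\[
{\mathcal N}(f)=\min_{U(r_0)=1}\int_{r_0}^\infty\big((\partial_rU)^2+\kappa^2U^2\big)\Big(\frac f{f(r_0)}\Big)^{d-1}dr .
\]
The minimizer solves $\Delta_gU=\kappa^2U$, and $\partial_rU(r_0)=-{\mathcal N}(f)$. For large $r$ it is the decaying radial solution of the flat equation, so $U$ and $\partial_rU$ are $O(e^{-\kappa r})$.

The function ${\mathcal N}$ is continuous along segments, because the quotient of any two extensions is bounded. It takes values on both sides of $\varkappa$:
\begin{itemize}
\item If $f\leq(1+\varepsilon)f(r_0)$ on $[r_0,r_0+1/\varepsilon]$, a truncation of $e^{-\kappa(r-r_0)}$ shows that ${\mathcal N}(f)\leq\kappa+o(1)$ as $\varepsilon\to0$. By~\eqref{eq4.2}, this is less than $\varkappa$ for small $\varepsilon$.
\item If $f\geq f(r_0)/\varepsilon$ for $r\geq r_0+\varepsilon$, then ${\mathcal N}(f)\geq\frac14\min(\varepsilon^{-1},\kappa\varepsilon^{1-d})$. This is seen by distinguishing the cases $U(r_0+\varepsilon)\leq1/2$ and $U(r_0+\varepsilon)>1/2$.
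\end{itemize}
So there is an extension with ${\mathcal N}(f)=\varkappa$. For $r\geq r_0$ we put $a=0$ and $u=A'U(r)\cos t$. This solves~\eqref{eq4.3} because $m^2-1=\kappa^2$, and the Cauchy data match at $r_0$.

We finally replace $(g,a,u(t))$ by $(m^2g,m^{-2}a,u(t/m))$, which turns~\eqref{eq4.3} into~\eqref{eq1}. The new warping function, still denoted by $f$, has positive derivative and equals $r+\text{const}$ for large $r$. As Euclidean radius we take a smooth function of $r$ with positive derivative which equals $f$ for large $r$. We require that it equal $r$ near $0$ if $\Theta=\emptyset$, and that it equal $1$ at $r=0$ otherwise. This identifies our manifold with $\overline\Omega$, and the geometry is expanding. The solution $u$ has period $2\pi m$ and decays exponentially.

To see that $u$ does not scatter, note that $-\Delta_g$ has no eigenvalue. Indeed, by positivity an eigenvalue would be positive. Each spherical component of an eigenfunction would then solve Bessel's equation for large $r$ and be square integrable. It would vanish there, and hence everywhere. By Wiener's theorem, for any finite energy solution $u_0$ of the linear equation and any $\xi\in L^2$, the time averages of $|\langle u_0(t),\xi\rangle|^2$ tend to $0$. This fails for the nonzero periodic function $u$ and a suitable $\xi$. So $\|u(t)-u_0(t)\|_{L^2}$ does not tend to $0$, and Theorem~\ref{th2} is proved.

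\medskip
For Theorem~\ref{th3}, take the example with $d=3$ and $\Theta=\emptyset$, and regard $r$ as the radial coordinate of flat $\R^3$. Put
\[
V=\partial_r^2f/f,\qquad\vartheta=f/r .
\]
The potential $V$ is continuous and compactly supported. The function $\vartheta$ is bounded above and below by positive constants, and it satisfies $\Delta\vartheta=V\vartheta$ and $\nabla\vartheta=O((1+r)^{-2})$. Then $\tilde u=\vartheta u$ solves
\[
(\partial_t^2-\Delta+1+V)\tilde u+a\vartheta^{-2}\tilde u^3=0 .
\]
Moreover, by Hardy's inequality, every $\xi\in C_0^\infty(\R^3)$ satisfies
\[
\int|\nabla\xi|^2+V|\xi|^2=\int\vartheta^2|\nabla(\xi/\vartheta)|^2\geq c\int|\nabla\xi|^2 .
\]
This proves Theorem~\ref{th3}.

\end{document}
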